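\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\k{\Bbbk}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\Bc{\mathcal B}
\def\Pc{\mathcal P}
\def\Sh{\operatorname{Sh}}
\def\gr{\operatorname{gr}}
\def\rk{\operatorname{rk}}
\def\id{\operatorname{id}}
\def\ph{\varphi}

\begin{document}

\title[Zero divisors in Nichols algebras]{Zero divisors and division rings of fractions for Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Nichols algebras over groups are domains. For a Yetter--Drinfeld module $V$ of any dimension over any group, the Nichols algebra and the quantum shuffle algebra of $V$ have no zero divisors precisely when no nonzero element of $V$ is nilpotent. In characteristic zero, this means that no root of unity other than $1$ is an eigenvalue of the twist of $V$. If in addition $V$ is finite-dimensional and semisimple, we embed both algebras equivariantly into a division ring. As applications, we settle the zero divisor problem for coradically graded pointed Hopf algebras with finite-dimensional braiding over elementary amenable groups, and for Nichols algebras of finite-dimensional simple $U_q(\g)$-modules.
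\end{abstract}

\section*{Introduction}

In 1992, Feigin proposed to study the positive part $U_q^+(\g)$ of a quantum group through its homomorphisms to quantum polynomial rings. To a sequence $(i_1,\dots,i_m)$ of simple roots one attaches variables with $t_lt_k=q^{(\alpha_{i_k},\alpha_{i_l})}t_kt_l$ for $k<l$, and the homomorphism reads
\begin{equation}
\label{feigin}
E_j\longmapsto\sum_{k\colon i_k=j}t_k .
\end{equation}
For $\g$ of finite type and generic $q$, the map~\eqref{feigin} is injective when the sequence is a reduced word for the longest element of the Weyl group~\cite{IM94,Jos95,Ber96}. This exhibits $U_q^+(\g)$ as a domain, and places it inside an explicit division ring.

The algebra $U_q^+(\g)$ is the basic example of a Nichols algebra~\cite{Ros98}. There is such an algebra $\Bc(V)$ for every Yetter--Drinfeld module $V=\bigoplus_{g\in G}V_g$ over a group $G$, and these algebras govern the structure of pointed Hopf algebras~\cite{AS02}. Their defining relations are unknown in general, and for non-abelian $G$ even their finite-dimensionality is often undecided. Some of them visibly have zero divisors: if $v\in V_g$ and $g\cdot v=qv$, then
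\begin{equation}
\label{nilp}
v^n=0\qquad\text{whenever}\qquad 1+q+\dots+q^{n-1}=0 .
\end{equation}

In this paper, we prove that~\eqref{nilp} is the only obstruction for $\Bc(V)$ to be a domain.

The problem of recognizing domains among Hopf algebras is raised in Andruskiewitsch's survey~\cite{And23}, where it is considered too ambitious without further restrictions. For group algebras it is Kaplansky's zero divisor problem. It has a positive answer for unique product groups and for torsion-free elementary amenable groups~\cite{KLM88}, while a counterexample over $\mathbb F_2$ was recently announced in~\cite{Ope26}. Group algebras that are domains but lie in no division ring are constructed in~\cite{MD26}.

For Nichols algebras, the problem has mostly been studied together with growth. Pointed Hopf algebra domains of finite Gelfand--Kirillov dimension with generic diagonal braiding are classified in~\cite{AS04,AA08}. The closest earlier work is the memoir~\cite{AAH21} of Andruskiewitsch, Angiono and Heckenberger. They classify a large family of Nichols algebras of finite Gelfand--Kirillov dimension over abelian groups, and decide which members of their list are domains; see also~\cite{ABDF22}. In another direction, Rupel~\cite{Rup15} extended the maps~\eqref{feigin} to quantum shuffle algebras of Cartan type. The domain property for generic diagonal braidings can be extracted from such maps, and we do not regard that case as new. We know of no earlier criterion for general non-diagonal braidings, whether or not the group is abelian.

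Our first main result, Theorem~\ref{thm-domain}, gives such a criterion with no assumption on the group, the dimension, the growth, or the characteristic. Let $\theta$ be the operator acting on each $V_g$ as $g$. Then $\Bc(V)$ is a domain if and only if no eigenvalue $q$ of $\theta$ satisfies an equation $1+q+\dots+q^{n-1}=0$. The same holds for the quantum shuffle algebra $\Sh(V)$, and for all post-Nichols algebras between the two. The proof realizes $\Sh(V)$ inside skew polynomial rings over itself, in such a way that leading coefficients have smaller degree.

Our second main result, Theorem~\ref{thm-division}, states that if $V$ is finite-dimensional and semisimple and passes this test, then $\Sh(V)$ embeds $G$-equivariantly into a division ring. The maps~\eqref{feigin} are not available when the support of $V$ does not commute. In their place, we construct a Sylvester rank function which is unchanged by all the skew polynomial realizations, and prove that it is integer-valued. For the last step we adapt the induction on complexity that was introduced for locally indicable groups by Hughes~\cite{Hug70} and Dicks, Herbera and S\'anchez~\cite{DHS04}, and combined with rank functions by Jaikin-Zapirain and L\'opez-\'Alvarez~\cite{JL20}.

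We give two applications. Theorem~\ref{thm-pointed} decides when the graded Hopf algebra associated to a pointed Hopf algebra is a domain, provided that its group has the unique product property, or that the group is elementary amenable and the braiding is finite-dimensional. Theorem~\ref{thm-overK} extends the criterion to Yetter--Drinfeld modules over pointed Hopf algebras such as quantum Borel subalgebras.

Two questions are left open. We do not construct a division ring for non-semisimple or infinite-dimensional $V$. Nor do we decide which non-graded pointed Hopf algebras are domains when the braiding fails our test. Some of them are, for instance the quantum groups of De Concini and Kac at roots of unity~\cite{DCK90}.

Section~\ref{sect-shuffle} fixes our conventions on shuffle algebras, and Section~\ref{sect-skew} constructs the skew polynomial realizations. The criterion is proved in Section~\ref{sect-domain}. Sections~\ref{sect-rank} and~\ref{sect-division} are devoted to the rank function and the division ring. The applications are in Section~\ref{sect-pointed}, and Section~\ref{sect-compare} compares our results with those of~\cite{AAH21}.

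\section{Quantum shuffle algebras}
\label{sect-shuffle}

Throughout, $\k$ is an algebraically closed field of arbitrary characteristic. We write
$$
(n)_x=1+x+\dots+x^{n-1},\qquad (n)^!_x=(1)_x(2)_x\cdots(n)_x,
$$
and call $q\in\k^\times$ \emph{singular} if $(n)_q=0$ for some $n\ge1$. In characteristic zero, the singular scalars are the roots of unity other than $1$. In positive characteristic, they are all the roots of unity.

A \emph{Yetter--Drinfeld module} over a group $G$ is a $G$-module $V=\bigoplus_{g\in G}V_g$ with $h\cdot V_g=V_{hgh^{-1}}$. Its \emph{support} is the set of $g$ with $V_g\ne0$. Its braiding and its \emph{twist} are given by
$$
c(v\otimes w)=g\cdot w\otimes v,\qquad \theta(v)=g\cdot v,\qquad v\in V_g,\ w\in V.
$$
We say that $V$ is \emph{nonsingular} if no eigenvalue of $\theta$ is singular. Equivalently, all the operators $(n)_\theta$ are injective. In particular, the property survives extension of scalars.

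We recall the quantum shuffle algebra following~\cite{Ros98}; see also~\cite{AS02,HS20}. It is the graded vector space
$$
S=\Sh(V)=\bigoplus_{d\ge0}S^d,\qquad S^d=V^{\otimes d}.
$$
We write its pure tensors as words $[v_1|\dots|v_d]$, and abbreviate $a\otimes v$ to $[a|v]$. The empty word is the unit, and the product is determined by the recursion
\begin{equation}
\label{shuffle}
ab=[\,ab'\,|\,w\,]+[\,a'(g\cdot b)\,|\,v\,],\qquad a=[a'|v],\quad b=[b'|w],\quad v\in V_g .
\end{equation}
The diagonal action of $G$ is by algebra automorphisms. The deconcatenation coproduct $\Delta(a)=a^{(1)}\otimes a^{(2)}$ satisfies
\begin{equation}
\label{coprod}
\Delta(ab)=a^{(1)}\bigl(|a^{(2)}|\cdot b^{(1)}\bigr)\otimes a^{(2)}b^{(2)},
\end{equation}
where $|a|\in G$ denotes the product of the degrees of the letters of a word with homogeneous letters.

The product of two words is obtained by applying to their concatenation a sum of braids, one for each shuffle. This has two consequences.
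\begin{enumerate}
\item[(S1)] A linear map $V\to V'$ intertwining the braidings induces a graded algebra homomorphism $\Sh(V)\to\Sh(V')$.
\item[(S2)] Let $0=V^0\subset V^1\subset\dots\subset V^\ell=V$ be a filtration by Yetter--Drinfeld submodules. The induced filtration on the tensor powers of $V$ is a $G$-stable algebra filtration of $\Sh(V)$, and $\gr\Sh(V)=\Sh(\gr V)$.
\end{enumerate}
Degenerations as in (S2) are a standard tool, see~\cite{Ufe04,AAH21}.

A \emph{post-Nichols algebra} of $V$ is a connected graded Hopf algebra $R$ in the category of Yetter--Drinfeld modules, whose space of primitive elements is $R^1=V$. The iterated coproducts $R^d\to V^{\otimes d}$ identify $R$ with a $G$-stable graded subalgebra of $\Sh(V)$. The smallest one is the Nichols algebra $\Bc(V)$, which is the subalgebra generated by $V$. The largest is $\Sh(V)$ itself.

\begin{example}
If $v\in V_g$ and $g\cdot v=qv$, then~\eqref{shuffle} gives
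\begin{equation}
\label{power}
v^n=(n)^!_q\,[v|\dots|v].
\end{equation}
\end{example}

\begin{example}
\label{ex-cancel}
Let $c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$ for $i,j\in\{1,2\}$. Then
\begin{align*}
[x_1|x_2]^2={}&(1+q_{11}q_{12}q_{21}q_{22})\,[x_1|x_2|x_1|x_2]\\
&+q_{21}(1+q_{11})(1+q_{22})\,[x_1|x_1|x_2|x_2].
\end{align*}
The first coefficient can vanish for nonsingular $V$. Thus the usual argument with leading Lyndon words does not suffice to exclude zero divisors.
\end{example}

\section{Skew polynomial realizations}
\label{sect-skew}

By an \emph{eigenfunctional of degree $g$} we mean a nonzero linear form $\ph$ on $V$ which vanishes on $V_h$ for $h\ne g$, and satisfies $\ph(g\cdot v)=q\ph(v)$ for some nonsingular scalar $q$. To it we associate the operators
$$
\partial_\ph[a|v]=\ph(v)a,\qquad\partial_\ph1=0,\qquad\partial_\ph^{(m)}=\partial_\ph^m/(m)^!_q
$$
on $S$. Let $S[t;g]$ be the skew polynomial ring with $ta=(g\cdot a)t$.

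\begin{lemma}
\label{lem-rho}
The map
$$
\rho_\ph\colon S\longrightarrow S[t;g],\qquad \rho_\ph(a)=\sum_{m\ge0}\partial_\ph^{(m)}(a)\,t^m
$$
is a homomorphism of algebras. The constant term of $\rho_\ph(a)$ is $a$, and for $a\in S^d$ the coefficient of $t^m$ lies in $S^{d-m}$.
\end{lemma}

\begin{proof}
Write $\partial=\partial_\ph$. By~\eqref{shuffle} and the definition of an eigenfunctional,
$$
\partial(ab)=\partial(a)(g\cdot b)+a\,\partial(b),\qquad \partial(g\cdot a)=q\,g\cdot\partial(a).
$$
So the multiplication $S\otimes S\to S$ intertwines $X+Y$ with $\partial$, where $X=\partial\otimes g$ and $Y=\id\otimes\partial$. Since $YX=qXY$, the $q$-binomial theorem yields
$$
\partial^{(m)}(ab)=\sum_{i+j=m}\partial^{(i)}(a)\,\bigl(g^i\cdot\partial^{(j)}(b)\bigr),
$$
which is the multiplicativity of $\rho_\ph$. The other assertions are clear.
\end{proof}

\begin{remark}
For $V$ of Cartan type, composing several maps $\rho_\ph$ and then applying the counit gives the homomorphisms of~\cite{Rup15}, up to conventions. Passing to successive leading coefficients is the procedure behind the string parametrizations of~\cite{BZ93}. For general $V$ we shall keep $S$ itself as the ring of coefficients.
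\end{remark}

There may be too few eigenfunctionals, so we also need a version that uses all of $V_g$ at once. Regard $V_g$ as a Yetter--Drinfeld module over $\langle g\rangle$, and put $E=\Sh(V_g)$. The projection $V\to V_g$ intertwines the braidings. By (S1), it induces an algebra homomorphism $\pi\colon S\to E$. Write
$$
(\id\otimes\pi)\Delta=\sum_{m\ge0}\delta_m,\qquad\delta_m\colon S^d\longrightarrow S^{d-m}\otimes E^m,
$$
so that $\delta_0(a)=a\otimes1$. A word of length $m$ with homogeneous letters that survives under $\pi$ has degree $g^m$. Hence~\eqref{coprod} gives the following statement.

\begin{lemma}
\label{lem-delta}
We have $\delta_l(ab)=\sum_{m+n=l}\delta_m(a)\delta_n(b)$, where the product in $S\otimes E$ is
$$
(a\otimes x)(b\otimes y)=a(g^m\cdot b)\otimes xy,\qquad x\in E^m .
$$
\end{lemma}

\section{A criterion for zero divisors}
\label{sect-domain}

\begin{theorem}
\label{thm-domain}
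Let $V$ be a Yetter--Drinfeld module over a group $G$, and let $R$ be a post-Nichols algebra of $V$, for instance $\Bc(V)$ or $\Sh(V)$. The following are equivalent:
\begin{enumerate}
\item[1)] $R$ is a domain;
\item[2)] no nonzero element of $V$ is nilpotent in $R$;
\item[3)] $V$ is nonsingular.
\end{enumerate}
\end{theorem}

\begin{example}
\label{ex-finite}
Let $G$ be finite and $\k$ be of characteristic zero. Then $\theta$ has finite order. So $\Bc(V)$ is a domain if and only if each $g\in G$ acts trivially on $V_g$.
\end{example}

\begin{example}
\label{ex-S3}
Let $V$ have a basis $x_\sigma$ labelled by the transpositions in $\mathbb S_n$, with $c(x_\sigma\otimes x_\tau)=q\,x_{\sigma\tau\sigma}\otimes x_\sigma$. This is a simple Yetter--Drinfeld module over $\mathbb S_n\times\Z$, and $\theta=q$. Hence $\Bc(V)$ is a domain for every nonsingular $q$, including $q=1$ in characteristic zero.
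\end{example}

The implication 1) $\Rightarrow$ 2) is obvious. For 2) $\Rightarrow$ 3), note that the homogeneous components of an eigenvector of $\theta$ are zero or eigenvectors, and use~\eqref{power}. It remains to show that $S$ is a domain when $V$ is nonsingular. For this we may enlarge $\k$. So in the rest of this section we assume that $\k$ contains infinitely many nonsingular scalars.

The induction requires a statement with coefficients. A bilinear map $\mu\colon A\times B\to C$ of vector spaces \emph{has no zero divisors} if $\mu(x,y)\ne0$ for all nonzero $x$ and $y$. Any bilinear map $\mu$ induces bilinear maps
$$
\mu_{d,e}\colon(A\otimes S^d)\times(B\otimes S^e)\to C\otimes S^{d+e},\qquad(x\otimes a,\,y\otimes b)\mapsto\mu(x,y)\otimes ab .
$$
Call $V$ \emph{integral} if, for every $\mu$ without zero divisors, all the maps $\mu_{d,e}$ are without zero divisors. Taking for $\mu$ the product of $\k$, we see that the graded algebra $\Sh(V)$ is a domain for integral $V$. Theorem~\ref{thm-domain} will therefore follow from Proposition~\ref{prop-integral}, for which we need two special cases.

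In the three proofs below, $\mu$ has no zero divisors, and $\alpha\in A\otimes S^d$, $\beta\in B\otimes S^e$ are nonzero. Operators on $S$ are applied to the last tensor factor.

\begin{lemma}
\label{lem-diag}
If the eigenfunctionals separate the points of $V$, then $V$ is integral.
\end{lemma}

\begin{proof}
We use induction on $d+e$, the case $d=e=0$ being trivial. If $d+e>0$, there is an eigenfunctional $\ph$, of some degree $g$, with $\partial_\ph\alpha\ne0$ or $\partial_\ph\beta\ne0$. Let $\alpha't^m$ and $\beta't^n$ be the leading terms of $\rho_\ph(\alpha)$ and $\rho_\ph(\beta)$. Then $m+n>0$. By Lemma~\ref{lem-rho}, the coefficient of $t^{m+n}$ in $\rho_\ph(\mu_{d,e}(\alpha,\beta))$ equals
$$
\mu_{d-m,e-n}(\alpha',g^m\cdot\beta'),
$$
and this is nonzero by induction.
\end{proof}

\begin{lemma}
\label{lem-cyclic}
If $G=\langle g\rangle$ and $V=V_g$ is nonsingular, then $V$ is integral.
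\end{lemma}

\begin{proof}
We may take $G$ to be infinite cyclic, so that $V$ is a module over $\k[g^{\pm1}]$. The letters of $\alpha$ and $\beta$ lie in a finite-dimensional subspace $W\subset V$, and we may assume that $W$ generates $V$. Then $V=T\oplus F$, where $T$ is finite-dimensional and $F$ is free of finite rank.

Let $p\in\k[g]$ be a polynomial all of whose roots are nonzero and nonsingular. If the degree of $p$ is large enough, then $W\cap pF=0$. So $\alpha$ and $\beta$ remain nonzero under the homomorphism $\Sh(V)\to\Sh(V/pF)$. The module $V/pF$ is finite-dimensional and nonsingular. Thus we may assume that $\dim V<\infty$.

Now choose a complete flag of $g$-stable subspaces of $V$, and filter $S$ as in (S2). The element $g$ acts diagonally on $\gr V$ with nonsingular eigenvalues, so $\gr V$ is integral by Lemma~\ref{lem-diag}. Therefore the symbols of $\alpha$ and $\beta$ in $A\otimes\Sh(\gr V)$ and $B\otimes\Sh(\gr V)$ have a nonzero product. It follows that $\mu_{d,e}(\alpha,\beta)\ne0$.
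\end{proof}

\begin{prop}
\label{prop-integral}
Every nonsingular Yetter--Drinfeld module is integral.
\end{prop}

\begin{proof}
Again we use induction on $d+e$, and assume $d+e>0$. By looking at the last letters of $\alpha$ and $\beta$, we find $g\in G$ for which $\delta_1\alpha\ne0$ or $\delta_1\beta\ne0$. Let $m$ and $n$ be maximal such that
$$
\alpha'=\delta_m\alpha\in(A\otimes S^{d-m})\otimes E^m,\qquad\beta'=\delta_n\beta\in(B\otimes S^{e-n})\otimes E^n
$$
are nonzero. Then $m+n>0$. By induction, the bilinear map
$$
\nu(\xi,\eta)=\mu_{d-m,e-n}(\xi,g^m\cdot\eta),\qquad\xi\in A\otimes S^{d-m},\quad\eta\in B\otimes S^{e-n},
$$
has no zero divisors. Lemma~\ref{lem-delta} shows that
$$
\delta_{m+n}\bigl(\mu_{d,e}(\alpha,\beta)\bigr)=\nu_{m,n}(\alpha',\beta'),
$$
where $\nu_{m,n}$ is formed using the algebra $E=\Sh(V_g)$. The right-hand side is nonzero by Lemma~\ref{lem-cyclic}.
\end{proof}

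\section{Stationary rank functions}
\label{sect-rank}

A (Sylvester matrix) \emph{rank function} on a ring assigns a non-negative real number $\rk(A)$ to each rectangular matrix $A$, so that $\rk(0)=0$, $\rk(1)=1$, and
\begin{gather*}
\rk(AB)\le\min\{\rk A,\rk B\},\\
\rk\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge\rk A+\rk B=\rk\begin{pmatrix}A&0\\0&B\end{pmatrix}.
\end{gather*}
These axioms imply that $\rk$ is subadditive, is unchanged under multiplication by invertible matrices, and does not increase on passing to a submatrix. It is called \emph{faithful} if every nonzero element has positive rank. The only rank function on a division ring is the usual one. The \emph{division closure} of a subring $R\subset U$ is the smallest subring containing $R$ and containing the inverse of each of its elements that is invertible in $U$. The general facts preceding Proposition~\ref{prop-stationary} are standard, cf.~\cite{Coh06,JL20}, and we include their short proofs.

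Let $R$ be a $\k$-algebra. A nonzero finite-dimensional $R$-module $M$ defines a rank function $\rk_M$, namely the rank of the action of a matrix divided by $\dim M$. Let $\Pc(R)$ be the closure of the set of all $\rk_M$ under pointwise convergence. It is compact, and taking direct sums shows that it is convex.

Any $\rk\in\Pc(R)$ is the limit of the functions $\rk_M$ along some ultrafilter. The limit of normalized ranks is a rank function on $\prod_M\operatorname{End}(M)$, and it becomes faithful on the quotient by the ideal of elements of rank zero. In this quotient, every element of rank $1$ is invertible, since a square matrix of corank $c$ differs from an invertible one by a matrix of rank $c$. Let $U$ be the division closure of the image of $R$ there. We call $U$ an \emph{envelope} of $\rk$. Thus $U$ carries a faithful rank function inducing $\rk$, its elements of rank $1$ are invertible, and it is generated by the image of $R$ under ring operations and inversion.

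\begin{lemma}
\label{lem-cramer}
For $i=1,2$, let $f_i\colon R\to U_i$ be a homomorphism to a ring with a rank function $\rk_i$, and suppose that $\rk_1$ and $\rk_2$ induce the same rank function on $R$. Let $Y$ be the division closure of $(f_1,f_2)(R)$ in $U_1\times U_2$. Then $\rk_1(u_1)=\rk_2(u_2)$ for every matrix $(u_1,u_2)$ over $Y$.
\end{lemma}

\begin{proof}
Consider matrices over $U_1\times U_2$ of the form $u=BA^{-1}C$, where $A,B,C$ come from $R$ and $A$ is an invertible $n\times n$ matrix over $U_1\times U_2$. Replacing $A$ by block triangular matrices, one sees that this class is closed under sums and products. Put
$$
N=\begin{pmatrix}A&C\\B&0\end{pmatrix}.
$$
If $u$ is invertible, then so is $N$, and $-u^{-1}$ is the lower right block of $N^{-1}$. Hence every matrix over $Y$ has this form. Elementary operations give $\rk_i(u_i)=\rk_i(f_i(N))-n$, which does not depend on $i$.
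\end{proof}

\begin{cor}
\label{cor-extend}
Let $U$ be an envelope of $\rk\in\Pc(R)$. Every automorphism $\gamma$ of $R$ preserving $\rk$ extends uniquely to an automorphism of $U$, and the extension preserves ranks.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-cramer} to the natural map $f\colon R\to U$ and to $f\circ\gamma$. By faithfulness, both projections $Y\to U$ are injective. If one coordinate of an element of $Y$ is invertible, then the other has rank $1$ and is invertible too. So the images of the projections are closed under inversion, and equal $U$. Thus $Y$ is the graph of the required automorphism. Uniqueness holds because $U$ is generated by $f(R)$ under ring operations and inversion.
\end{proof}

Let $U$ be a ring with a faithful rank function, and $\sigma$ be a rank-preserving automorphism of $U$. Denote by $L=U((t^{-1};\sigma))$ the ring of series $\sum_{j\le N}u_jt^j$, where $tu=\sigma(u)t$. The \emph{leading coefficient} of a nonzero series is the coefficient of the highest power of $t$. For a matrix $B=\sum_jB_jt^j$ over $L$, set
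\begin{equation}
\label{toeplitz}
B^{[n]}=\bigl(\sigma^{-i}(B_{i-j})\bigr)_{0\le i,j<n},\qquad\rk_L(B)=\lim_n\frac{\rk(B^{[n]})}n,
\end{equation}
where the limit is taken along a fixed free ultrafilter.

\begin{lemma}
\label{lem-series}
The function $\rk_L$ is a faithful rank function on $L$. If $b\in L$ has leading coefficient $w$, then $\rk_L(b)\ge\rk(w)$. If $w$ is invertible, then so is $b$, and the coefficients of $b^{-1}$ lie in the subring generated by the $\sigma$-translates of $w^{-1}$ and of the coefficients of $b$.
\end{lemma}

\begin{proof}
The bi-infinite matrices $(\sigma^{-i}(B_{i-j}))_{i,j\in\Z}$ depend multiplicatively on $B$. Suppose $B$ and $C$ have degree at most $N\ge0$. Then $(BC)^{[n]}-B^{[n]}C^{[n]}$ is the sum of a matrix supported in the first $N$ block rows and a matrix supported in the last $N$ block columns. Its rank is bounded independently of $n$. This gives the axiom on products, and the other axioms are inherited from $U$.

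If $b$ has degree $N$, then $b^{[n]}$ contains a triangular submatrix of size $n-|N|$ with translates of $w$ on the diagonal. Hence $\rk_L(b)\ge\rk(w)>0$. Finally, if $w$ is invertible, write $b=wt^N(1-r)$ with $r$ of negative degree, and expand $(1-r)^{-1}$ as a geometric series.
\end{proof}

From now until the end of Section~\ref{sect-division}, we assume that $V$ is finite-dimensional, semisimple and nonsingular. Let $\Gamma$ be the subgroup generated by the support of $V$, and $Z$ be its center. Both are normal in $G$. The group $Z$ is the kernel of the action of $\Gamma$ on the finite support of $V$, so it has finite index in $\Gamma$. Denote by $\Phi$ the set of eigenfunctionals which are also eigenvectors for $Z$. The group $G$ acts on $\Phi$ by $h\ph=\ph\circ h^{-1}$, and each line $\k\ph$ with $\ph\in\Phi$ has a finite $\Gamma$-orbit.

We claim that $\Phi$ spans $V^*$. It suffices to treat a simple module $V$. The twist is an endomorphism of $V$, hence a scalar. The abelian group $Z$ preserves each $V_g$, and the sum of its common eigenspaces is a nonzero Yetter--Drinfeld submodule of $V$. So $Z$ is diagonalizable on each $V_g$, and the claim follows.

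Let $\ph\in\Phi$ have degree $g$. Using the notation~\eqref{toeplitz} with $\sigma=g$, we obtain a map $a\mapsto\rho_\ph(a)^{[n]}$ from $S$ to lower triangular $n\times n$ matrices over $S$. It is a homomorphism, because $\rho_\ph(a)$ contains no negative powers of $t$. Therefore the formula
$$
(T_{\ph,n}\rk)(A)=\tfrac1n\rk\bigl(\rho_\ph(A)^{[n]}\bigr)
$$
defines a continuous map $T_{\ph,n}\colon\Pc(S)\to\Pc(S)$; it sends $\rk_M$ to the rank function of a module with underlying space $M^n$. We call $\rk\in\Pc(S)$ \emph{stationary} if it is $\Gamma$-invariant and fixed by all the maps $T_{\ph,n}$.

\begin{prop}
\label{prop-stationary}
The set of stationary rank functions is nonempty, convex, and stable under $G$.
\end{prop}

\begin{proof}
Convexity is clear. For $h\in G$, the functional $h\ph$ has degree $hgh^{-1}$, and
\begin{equation}
\label{equivar}
\rho_{h\ph}(h\cdot a)^{[n]}=h\cdot\rho_\ph(a)^{[n]} .
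\end{equation}
As $\Gamma$ is normal in $G$, this proves stability under $G$. Rescaling $\ph$ conjugates $\rho_\ph(a)^{[n]}$ by a diagonal matrix over $\k$, so $T_{\ph,n}$ depends only on the line $\k\ph$.

The $\Gamma$-invariant elements of $\Pc(S)$ form a compact set, which contains the rank function of the trivial module. Order this set pointwise. The supremum of a chain is also its limit, so by Zorn's lemma there is a maximal element $\rk$. We show that it is stationary.

The matrix $\rho_\ph(A)^{[n]}$ is block triangular, with diagonal blocks $g^{-i}\cdot A$. Hence
$$
T_{\ph,n}\rk\ge\rk\qquad\text{for all }\ph\in\Phi .
$$
Average the left-hand side over the finite $\Gamma$-orbit of the line $\k\ph$. By~\eqref{equivar}, the average is a $\Gamma$-invariant element of $\Pc(S)$. It dominates $\rk$, so it equals $\rk$ by maximality. Since each term of the average dominates $\rk$, each term equals $\rk$.
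\end{proof}

\section{An embedding into a division ring}
\label{sect-division}

\begin{theorem}
\label{thm-division}
Let $V$ be a finite-dimensional, semisimple and nonsingular Yetter--Drinfeld module over a group $G$. Then $\Sh(V)$ embeds into a division ring $D$, in such a way that the action of $G$ extends to an action on $D$ by automorphisms.
\end{theorem}

\begin{cor}
The Nichols algebra of a finite-dimensional semisimple Yetter--Drinfeld module over a group embeds into a division ring if and only if it is a domain.
\end{cor}

In particular, this applies to all the domains in Example~\ref{ex-S3}, and to those in Example~\ref{ex-finite} with $\dim V<\infty$. We shall deduce Theorem~\ref{thm-division} from Proposition~\ref{prop-main} below.

Fix a stationary rank function $\rk$ and an envelope $U$ of it. By Corollary~\ref{cor-extend}, the group $\Gamma$ acts on $U$ preserving ranks. For $\ph\in\Phi$ of degree $g$, put $L_\ph=U((t^{-1};g))$. Stationarity implies that the natural map $S\to U$ and the map $\rho_\ph\colon S\to L_\ph$ induce the same rank function on $S$.

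The rank functions on $U$ and $L_\ph$ are faithful. So the ring $Y$ of Lemma~\ref{lem-cramer} is the graph of a rank-preserving homomorphism from a subring of $U$ to $L_\ph$. We denote this partially defined homomorphism by $\rho_\ph$ again. By construction, if $\rho_\ph$ is defined at $v$, and both $v$ and $\rho_\ph(v)$ are invertible, then it is defined at $v^{-1}$.

\begin{lemma}
\label{lem-inj}
Every nonzero $a\in S$ has rank $1$. In particular, $S\to U$ is injective.
\end{lemma}

\begin{proof}
We use induction on the top degree of $a$, the case $a\in\k$ being clear. If $a\notin\k$, then $\partial_\ph a\ne0$ for some $\ph\in\Phi$, because $\Phi$ spans $V^*$. The leading coefficient of $\rho_\ph(a)\in S[t;g]$ then has smaller top degree than $a$, so it has rank $1$. Lemma~\ref{lem-series} gives $\rk(a)=\rk_{L_\ph}(\rho_\ph(a))\ge1$.
\end{proof}

To repeat this argument for all elements of $U$, we replace the degree by an ordinal number. This is a variant of the complexity of~\cite{DHS04}, in which the elements of $S$ are weighted by their degrees. Let $\oplus$ denote the natural (Hessenberg) sum of ordinals. It is commutative, associative, and strictly increasing in each argument. The ordinals below $\omega^\beta$ are closed under $\oplus$, and $\beta\le\omega^\beta$ for every $\beta$.

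We define formal \emph{factors}, \emph{monomials} and \emph{expressions} by simultaneous recursion. Each has an evident value in $U$, and a \emph{complexity} $\kappa$.
\begin{itemize}
\item[$\bullet$] An element of $S^d$ is a factor of complexity $d$.
\item[$\bullet$] A nonempty product $m=y_1\cdots y_l$ of factors is a monomial, and
$$\kappa(m)=\kappa(y_1)\oplus\dots\oplus\kappa(y_l).$$
\item[$\bullet$] A possibly empty sum $e=m_1+\dots+m_r$ of monomials is an expression, and
$$\kappa(e)=\omega^{\kappa(m_1)}\oplus\dots\oplus\omega^{\kappa(m_r)}.$$
\item[$\bullet$] If the value of an expression $f$ is invertible, then $f^{-1}$ is a factor of complexity $\omega^{\kappa(f)+1}$.
\end{itemize}
Every $u\in U$ is the value of some expression. Let $|u|$ be the least complexity of such an expression. Then $|\gamma\cdot u|=|u|$ for $\gamma\in\Gamma$, and $|u+u'|\le|u|\oplus|u'|$.

Let $F_\beta\subset U$ be the span of the values of all monomials of complexity less than $\beta$. It is stable under $\Gamma$, and the definitions immediately give the following properties.
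\begin{enumerate}
\item[(F1)] If $u\in F_\beta$, then $|u|<\omega^\beta$. Every $u\in U$ lies in $F_{|u|+1}$.
\item[(F2)] Let $u_i\in F_{\beta_i+1}$ for $i=1,\dots,l$, and suppose that $u_i\in F_{\beta_i}$ for at least one $i$. Then $u_1\cdots u_l\in F_{\beta_1\oplus\dots\oplus\beta_l}$.
\item[(F3)] Each $F_{\omega^\beta}$ is a subring of $U$.
\end{enumerate}

\begin{prop}
\label{prop-main}
The following statements hold for every $u\in U$.
\begin{enumerate}
\item[1)] For each $\ph\in\Phi$, the series $\rho_\ph(u)$ is defined, and all its coefficients $u_j$ satisfy $|u_j|\le|u|$. Either $\rho_\ph(u)=u$, or the leading coefficient $w$ of $\rho_\ph(u)$ satisfies $|w|<|u|$.
\item[2)] If $u\notin\k$, then $\rho_\ph(u)\ne u$ for some $\ph\in\Phi$.
\item[3)] If $u\ne0$, then $u$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
We use transfinite induction on $|u|$, and may assume $u\ne0$. Choose an expression $m_1+\dots+m_r$ for $u$ of complexity $|u|$. When no confusion can arise, we identify factors and monomials with their values.

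Suppose that $f^{-1}$ is a factor of some $m_i$, and let $v$ be the value of $f$. By minimality, $\kappa(f)=|v|$ and $v\notin\k$. Moreover $|v|<\kappa(f^{-1})\le|u|$, so the induction hypothesis applies to $v$.

Fix $\ph\in\Phi$ and write $\rho=\rho_\ph$. We claim that $\rho$ is defined at every factor $y$ of every $m_i$, and that one of the following holds:
\begin{enumerate}
\item[(I)] $\rho(y)=y+\sum_{j>0}y_jt^j$, with all $y_j\in F_{\kappa(y)}$;
\item[(II)] all coefficients of $\rho(y)$ lie in $F_{\kappa(y)}$.
\end{enumerate}
A factor $y\in S^d$ is of type (I) by Lemma~\ref{lem-rho}. A factor $y=v^{-1}$ with $\rho(v)=v$ satisfies $\rho(y)=y$, so it is also of type (I).

Now let $y=v^{-1}$ with $\rho(v)\ne v$, so that $\kappa(y)=\omega^{|v|+1}$. The leading coefficient $w$ of $\rho(v)$ satisfies $|w|<|v|$, and is invertible by induction. Its inverse is the value of a factor of complexity $\omega^{|w|+1}<\kappa(y)$, hence lies in $F_{\kappa(y)}$. By (F1), the coefficients of $\rho(v)$ lie in $F_{|v|+1}\subset F_{\kappa(y)}$. By Lemma~\ref{lem-series} and (F3), the series $\rho(v)$ is invertible, and the coefficients of its inverse lie in $F_{\kappa(y)}$. So $\rho(y)$ is defined, and we assign $y$ to type (II). This proves the claim.

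It follows that $\rho(u)$ is defined, and it is nonzero since $\rho$ preserves ranks. Each coefficient of $\rho(m_i)$ is a finite sum of products of $\Gamma$-translates of coefficients of the series $\rho(y)$, one from each factor $y$ of $m_i$. By (F2), it lies in $F_{\kappa(m_i)}$, with a single exception: if all factors of $m_i$ are of type (I), then the constant term is $m_i$ itself. Using (F1) and summing over $i$, we obtain
$$
|u_j|\le\omega^{\kappa(m_1)}\oplus\dots\oplus\omega^{\kappa(m_r)}=|u| .
$$
The inequality is strict unless $j=0$ and all factors of all the $m_i$ are of type (I).

If all factors are of type (I), then $\rho(u)=u+\sum_{j>0}u_jt^j$. Either this equals $u$, or its leading coefficient is $u_j$ for some $j>0$. If some factor is of type (II), then $|u_j|<|u|$ for all $j$. In both cases 1) holds. In the second case we also have $u_0\ne u$, and so $\rho(u)\ne u$.

Let us prove 2). If no $m_i$ has an inverse among its factors, then $u\in S$, and we take any $\ph\in\Phi$ with $\partial_\ph u\ne0$. Otherwise, let $v^{-1}$ be a factor of some $m_i$. Since $v\notin\k$, by induction there is $\ph$ with $\rho_\ph(v)\ne v$. For this $\ph$ the factor $v^{-1}$ is of type (II), whence $\rho_\ph(u)\ne u$.

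Finally, 3) is clear for $u\in\k$. If $u\notin\k$, take $\ph$ as in 2). By 1), the leading coefficient $w$ of $\rho_\ph(u)$ satisfies $|w|<|u|$, so it is invertible. Lemma~\ref{lem-series} now gives
$$
\rk(u)=\rk_{L_\ph}(\rho_\ph(u))\ge\rk(w)=1 ,
$$
and elements of rank $1$ are invertible in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-division}]
By Lemma~\ref{lem-inj} and Proposition~\ref{prop-main}, the envelope $D=U$ is a division ring containing $S$. This holds for every stationary rank function, so all of them are integer-valued. They form a convex set by Proposition~\ref{prop-stationary}, hence there is exactly one. By the same proposition it is $G$-invariant, and Corollary~\ref{cor-extend} extends the action of $G$ to $D$.
\end{proof}

\section{Pointed Hopf algebras}
\label{sect-pointed}

Let $H$ be a pointed Hopf algebra with group of group-like elements $G$, and let $\gr H$ be the graded Hopf algebra associated to its coradical filtration $(H_n)$. We recall the following facts from~\cite{AS02}. If $p\colon\gr H\to\k G$ is the projection, then
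$$
R=\{x\in\gr H\mid(\id\otimes p)\Delta(x)=x\otimes1\}
$$
is a post-Nichols algebra of a Yetter--Drinfeld module $V$ over $G$, called the \emph{infinitesimal braiding} of $H$. As an algebra, $\gr H$ is the skew group ring $R\rtimes G$. Moreover,
\begin{equation}
\label{skewprim}
V_g\simeq\{x\in H\mid\Delta(x)=x\otimes1+g\otimes x\}\big/\,\k(1-g),
\end{equation}
and the twist on $V_g$ is induced by conjugation by $g$.

A group has the \emph{unique product property} if for any two finite nonempty subsets $X,X'$, some element of $XX'$ has only one factorization $xx'$. For example, all left-orderable groups have this property.

\begin{theorem}
\label{thm-pointed}
Let $H$ be a pointed Hopf algebra with group $G$ and infinitesimal braiding $V$. Assume that either
\begin{enumerate}
\item[a)] $G$ has the unique product property, or
\item[b)] $G$ is elementary amenable and $\dim V<\infty$.
\end{enumerate}
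Then $\gr H$ is a domain if and only if $G$ is torsion-free and $V$ is nonsingular. In this case $H$ is a domain as well.
\end{theorem}

\begin{proof}
The conditions are necessary, since $\gr H$ contains $\k G$ and $R$. Suppose they hold. It suffices to prove that $\Sh(V)\rtimes G$ is a domain, because a filtered algebra is a domain whenever its associated graded algebra is one.

In case a), the algebra $\Sh(V)$ is a domain by Theorem~\ref{thm-domain}. In a product of two nonzero elements of $\Sh(V)\rtimes G$, a group element with a unique factorization therefore has a nonzero coefficient.

In case b), choose a composition series of $V$. By (S2), it gives a filtration of $\Sh(V)\rtimes G$ with associated graded algebra $\Sh(\gr V)\rtimes G$. The module $\gr V$ is finite-dimensional, semisimple and nonsingular. By Theorem~\ref{thm-division}, the algebra $\Sh(\gr V)\rtimes G$ embeds into $D\rtimes G$ for a division ring $D$. Now we use the theorem of Kropholler, Linnell and Moody~\cite{KLM88}, see also~\cite[Lemma 2.5]{LS07}: a crossed product of a division ring with a torsion-free elementary amenable group is a domain.
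\end{proof}

\begin{remark}
It is also asked in~\cite{And23} whether a Hopf algebra that is a domain must be semiprimitive. This is so whenever $\gr H$ is a domain and $H\ne\k G$. Indeed, filtration degrees then add under multiplication, so all units lie in $\k G$. If $x\ne0$ and $y\notin\k G$, then $1+xy$ is not a unit, and so $x$ is not in the Jacobson radical.
\end{remark}

The next statement needs no assumption on the group.

\begin{prop}
\label{prop-coideal}
Let $H$ be a pointed Hopf algebra with nonsingular infinitesimal braiding. Every subalgebra $A\subset H$ with $\Delta(A)\subset H\otimes A$ and $A\cap\k G=\k$ is a domain.
\end{prop}

\begin{proof}
Using a basis of $H$ adapted to the coradical filtration, we see that
$$
\Delta(A\cap H_n)\subset\sum_iH_i\otimes(A\cap H_{n-i}).
$$
So $\gr A\subset\gr H$ is a graded subalgebra with $\Delta(\gr A)\subset\gr H\otimes\gr A$ and $p(\gr A)=\k$. It follows that $\gr A\subset R$, and $R$ is a domain by Theorem~\ref{thm-domain}.
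\end{proof}

\begin{theorem}
\label{thm-overK}
Let $K$ be a pointed Hopf algebra with nonsingular infinitesimal braiding. Let $M$ be a Yetter--Drinfeld module over $K$ with coaction $\lambda$, and $A$ be a post-Nichols algebra of $M$. Then $A$ has zero divisors if and only if there exist a nonzero $m\in M$, a group-like $g\in K$, and a singular scalar $q$ such that
$$
\lambda(m)=g\otimes m,\qquad g\cdot m=qm .
$$
\end{theorem}

\begin{proof}
Such a vector satisfies $c(m\otimes m)=q\,m\otimes m$, so it is nilpotent as in~\eqref{power}. Suppose that there is none, and consider the bosonization $H=A\#K$. It is a graded Hopf algebra with $K$ in degree zero, hence is pointed with the same group $G$ as $K$. Its subalgebra $A$ satisfies $\Delta(A)\subset H\otimes A$ and $A\cap\k G=\k$. By Proposition~\ref{prop-coideal}, it suffices to check that the infinitesimal braiding of $H$ is nonsingular.

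The space of $x\in H$ with $\Delta(x)=x\otimes1+g\otimes x$ is graded. Let $x$ be such an element of positive degree. Projecting the second tensor factor to $K$ shows that $x\in A$. The coproduct of $H$ on $A$ is $(\id\otimes\lambda)\Delta_A$, where $A\otimes K$ is identified with $H$. Hence $x$ is primitive in $A$ and $\lambda(x)=g\otimes x$. Thus for $H$ the space~\eqref{skewprim} is the direct sum of the corresponding space for $K$ and
$$
\{m\in M\mid\lambda(m)=g\otimes m\}.
$$
Conjugation by $g$ preserves both summands, and by assumption has no singular eigenvalue on either.
\end{proof}

\begin{example}
Let $\k=\mathbb C$, let $\g$ be semisimple, and suppose that $q$ is not a root of unity. Let $M$ be a finite-dimensional simple $U_q(\g)$-module of type 1, braided by any nonzero scalar multiple of the $R$-matrix braiding. The $R$-matrix makes $M$ a Yetter--Drinfeld module over $K=U_q^+(\g)\#\k T$, where $T$ is the product of the weight lattice and a central copy of $\Z$ accounting for the scalar. The infinitesimal braiding of $K$ is nonsingular. The vectors with $\lambda(m)=g\otimes m$ are those killed by all lowering operators.

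The braiding acts by the same scalar $z$ on the tensor squares of the lowest and the highest weight vectors. So $\Bc(M)$ is a domain if and only if $z$ is not a root of unity different from $1$. The other weights of $M$ play no role.
\end{example}

\section{Comparison with the results of Andruskiewitsch, Angiono and Heckenberger}
\label{sect-compare}

Let $\k$ have characteristic zero. The braided vector spaces classified in~\cite{AAH21} are direct sums of points and blocks. A \emph{point} is a line with braiding $q\cdot\id$. A \emph{block} $\mathcal V(\epsilon,\ell)$ has a basis $x_1,\dots,x_\ell$, with
$$
c(x_i\otimes x_j)=(\epsilon x_j+x_{j-1})\otimes x_i,\qquad x_0=0 .
$$
It is shown there that for $\ell\ge2$ the algebra $\Bc(\mathcal V(\epsilon,\ell))$ has finite Gelfand--Kirillov dimension only when $\ell=2$ and $\epsilon=\pm1$. For $\epsilon=1$ it is the Jordan plane, which is a domain. For $\epsilon=-1$ it is the super Jordan plane, which is not.

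The twist of a block has the single eigenvalue $\epsilon$. So Theorem~\ref{thm-domain} recovers this dichotomy, and shows that $\Bc(\mathcal V(\epsilon,\ell))$ is a domain for every $\ell$ and every nonsingular $\epsilon$. More generally, let a Yetter--Drinfeld module over an abelian group be a direct sum of submodules that are points and blocks. Its Nichols algebra is a domain exactly when all the labels $q$ and $\epsilon$ are nonsingular. The braidings between different summands, which decide whether the growth is polynomial, have no effect on zero divisors.

\end{document}
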